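\documentclass[11pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ugen}{u_{\mathrm{gen}}}
\newcommand{\umild}{u_{\mathrm{mild}}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Existence criteria for random field solutions to linear SPDEs\\ driven by arbitrary L\'evy white noises}
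\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\sL u=\dot X$, where $\sL$ has constant coefficients and $\dot X$ is a L\'evy white noise with arbitrary characteristic triplet. For symmetric pure jump noise, Dalang and Humeau found a necessary condition for the generalized solution to be a random field. We give a deterministic necessary and sufficient condition, valid for every noise. We then drop the assumption that a generalized solution exists. There is a locally integrable solution that is linear in the noise if and only if $\sL$ has a fundamental solution in a local Orlicz space determined by the Gaussian part and the small jumps. The same condition governs \emph{all} locally integrable solutions when the noise has a Gaussian part or finite variation, and when $\sL$ is hypoelliptic or a wave operator. This settles the heat, wave and Poisson equations for every noise and every dimension.
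\end{abstract}

\section{Introduction}

This article concerns the stochastic partial differential equation
\begin{equation}\label{eq}
\sL u=\dot X ,
\end{equation}
where $\sL$ is a differential operator on $\R^d$ with constant real coefficients and $\dot X$ is a L\'evy white noise with triplet $(b,\sigma^2,\nu)$. A fundamental solution $\rho$ of $\sL$ gives rise to a generalized solution, defined on test functions, and to a mild solution, defined pointwise, each under its own integrability hypothesis.

Dalang and Humeau \cite{DH} compared the two notions for symmetric pure jump noise, following a Gaussian result of Dalang \cite[Theorem 11]{Da}. They proved that if the generalized solution exists and is a locally integrable random field, then the mild solution exists almost everywhere and coincides with it \cite[Theorem 5.3]{DH}. They obtained a deterministic criterion only for symmetric stable noise. Later work on non-symmetric noise gives sufficient conditions for mild and generalized solutions to exist and to agree \cite{Be,BM}; see also \cite{FH} for generalized solutions and \cite{BW} for colored noise. For the heat kernel and positive jumps, Chong and Kevei \cite{CK} determined exactly when the mild solution exists. The necessary conditions in these papers concern solutions built from a prescribed kernel. We address three questions.
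\begin{itemize}
\item[(1)] For an arbitrary noise, exactly when is the generalized solution a random field?
\item[(2)] If no kernel is prescribed, when does \eqref{eq} have a random field solution at all?
\item[(3)] What are the answers to (2) for the heat, wave and Poisson equations?
\end{itemize}

Sections \ref{s2} and \ref{s3} contain the definitions. In Section \ref{s4}, Theorem \ref{main1} answers question (1). It contains \cite[Theorem 5.3]{DH}, whose conclusion fails without symmetry (Remark \ref{counter}). Section \ref{s5} deals with question (2). The relevant condition is that $\sL$ have a fundamental solution $\rho$ such that $\Phi(\rho)$ is locally integrable, where
\begin{equation}\label{Phi}
\Phi(x)=|x|+\sigma^2x^2+\int_{|z|\le1}\frac{(zx)^2}{1+|zx|}\,\nu(\mathrm dz).
\end{equation}
By Theorem \ref{main2}, for every operator and every noise, this is necessary and sufficient for the existence of a solution that is linear in the noise. The large jumps play no role. Theorem \ref{main3} removes the restriction to linear solutions in four cases. In particular, if $\sigma>0$, then a random field solution exists if and only if $\int\tilde P^{-2}<\infty$, where $\tilde P$ is H\"ormander's weight of $\sL$. Section \ref{s6} answers question (3). We do not know whether the restriction to linear solutions can always be removed; Remark \ref{open} describes the remaining case.

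The estimates in Section \ref{s41} belong to the study of infinitely divisible processes with integrable paths, for which we refer to Rosi\'nski \cite{Ro}, Braverman and Samorodnitsky \cite{BS}, and Marcus and Rosi\'nski \cite{MR}; see \cite{NR} for $L^p$ with $p>1$. In the symmetric case they are variants of known results, and we prove them in the form that we need. The patching of fundamental solutions in Section \ref{s5} is the classical Mittag-Leffler argument of Malgrange.

\section{Notation and main definitions}\label{s2}

We write $\sL^*$ for the adjoint of $\sL\neq0$. The symbol $P$ and the weight $\tilde P$ are defined by
$$\sL e^{i\xi\cdot t}=P(\xi)e^{i\xi\cdot t},\qquad \tilde P(\xi)^2=\sum_\alpha|\partial^\alpha P(\xi)|^2 .$$
Balls are open, and $C,c$ are positive constants that may change from line to line.

Let $S\subset\R^d$ be a Borel set of positive Lebesgue measure. Let $W$ be a Gaussian white noise on $S$, and let $J$ be an independent Poisson random measure on $S\times\R$ with intensity $\mu=\mathrm ds\,\nu(\mathrm dz)$, where $\nu$ is a L\'evy measure. With $\tilde J=J-\mu$, the noise is
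$$X(\mathrm ds)=b\dd s+\sigma W(\mathrm ds)+\int_{|z|\le1}z\,\tilde J(\mathrm ds,\mathrm dz)+\int_{|z|>1}z\,J(\mathrm ds,\mathrm dz).$$
We assume only that it is not deterministic: $\sigma>0$ or $\nu\ne0$. We extend it by zero outside $S$, and use a version with values in $\D'(\R^d)$ \cite[Corollary 4.2]{Wa}.

Set $\tau(y)=y\one_{|y|\le1}$ and $U(x)=bx+\int(\tau(zx)-x\tau(z))\,\nu(\mathrm dz)$. By \cite[Theorem 2.7]{RR}, a function $f$ belongs to the space $L(\dot X,S)$ of $\dot X$-integrable functions if and only if
$$\int_S\big(|U(f)|+\sigma^2f^2\big)\dd s+\int 1\wedge(zf(s))^2\dd\mu<\infty .$$
In this case
\begin{equation}\label{RR}
\scal{\dot X}f=\int_SU(f)\dd s+\sigma W(f)+\int\tau(zf)\dd\tilde J+\int\big(zf-\tau(zf)\big)\dd J .
\end{equation}
This random variable is constant only if $f=0$ a.e.\ on $S$.

For $w>0$, let
$$\psi_w(x)=\frac{x^2}{w+|x|},\qquad \psi=\psi_1 .$$
This function is convex in $(w,x)$, non-increasing in $w$, and $\psi_w(x)\le|x|\wedge(x^2/w)\le2\psi_w(x)$. The function $\Phi$ in \eqref{Phi} is even and convex, and $\Phi(2x)\le4\Phi(x)$. Hence, on a bounded set, $f_n\to0$ in the Orlicz space $L^\Phi$ if and only if $\int\Phi(f_n)\to0$, and mollifications converge in $L^\Phi_\loc$. We have $L^\Phi_\loc=L^2_\loc$ if $\sigma>0$, and $L^\Phi_\loc=L^1_\loc$ if $\sigma=0$ and $\int_{|z|\le1}|z|\,\nu(\mathrm dz)<\infty$. For $\alpha$-stable noise, $L^\Phi$ is locally $L^1$, $L\log L$ or $L^\alpha$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

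A dense sequence $(\varphi_n)$ in $\D(O)$, for $O$ open, identifies $\D'(O)$ with a subspace of $\R^\N$. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Ke}, a separable Fr\'echet space that is continuously injected in $\D'(O)$ is a Borel subspace of $\R^\N$, with the induced Borel $\sigma$-field. This applies to $L^1(O)$, and to the quotient spaces $\sL(L^1(O))$ and $\sL(L^1_\loc(O))$. We identify $L^1(O)$-valued random variables with jointly measurable fields with integrable paths.

\section{Notions of solution}\label{s3}

\subsection{Generalized and mild solutions}
We recall the definitions of \cite{DH}. Fix $\rho\in\D'(\R^d)$ with $\sL\rho=\delta_0$, and write $\varphi*\check\rho(s)=\scal\rho{\varphi(s+\cdot)}$. The two hypotheses are:
\begin{itemize}
\item[\textbf{(H1)}] $\varphi*\check\rho\in L(\dot X,S)$ for all $\varphi\in\D(\R^d)$;
\item[\textbf{(H2)}] $\rho(t-\cdot)\in L(\dot X,S)$ for all $t\in\R^d$.
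\end{itemize}
Under (H1), the generalized solution is $\scal\ugen\varphi=\scal{\dot X}{\varphi*\check\rho}$. Under (H2), the mild solution is $\umild(t)=\scal{\dot X}{\rho(t-\cdot)}$. A \emph{random field representation} of $\ugen$ is a jointly measurable field $Y$ with a.s.\ locally integrable paths such that, for each $\varphi$, $\scal\ugen\varphi=\scal Y\varphi$ a.s.

\subsection{Random field solutions}
The next definition does not refer to $\rho$.

\begin{df}
A \emph{random field solution} to \eqref{eq} is a jointly measurable field $(Y_t)_{t\in\R^d}$ with a.s.\ locally integrable paths such that $\sL Y=\dot X$ in $\D'(\R^d)$ a.s. It is \emph{linear} if for each $\varphi\in\D(\R^d)$ there is $T\varphi\in L(\dot X,S)$ such that $\scal Y\varphi-\scal{\dot X}{T\varphi}$ is a.s.\ constant.
\end{df}

A random field representation of $\ugen$ is a linear solution. A general random field solution may be defined on an extension of the probability space, and it is subject to no adaptedness, moment, growth or boundary condition.

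\section{When is the generalized solution a random field?}\label{s4}

\subsection{Admissible kernels and a stochastic Fubini theorem}\label{s41}
Let $K$ be a ball, and let $G:K\times S\to\R$ be a Borel function such that $F(s):=\int_K|G(t,s)|\dd t<\infty$ a.e. For bounded $\varphi$, we write $G\varphi(s)=\int_KG(t,s)\varphi(t)\dd t$.

\begin{df}
The kernel $G$ is \emph{admissible} on $K$ if there is a positive $w\in L^1(K)$ such that
\begin{equation}\label{adm}
\sigma^2\int_K\int_S\frac{G(t,s)^2}{w(t)}\dd s\dd t+\int_{S\times\R}\Big(1\wedge\int_K\psi_{w(t)}\big(zG(t,s)\big)\dd t\Big)\dd\mu<\infty .
\end{equation}
\end{df}

Let $\Psi(s,z)=\int_K\psi_{w(t)}(zG(t,s))\dd t$ and $A=\{(s,z):|z|F(s)\le1\}$. By the Cauchy--Schwarz inequality,
$$\psi_{\|w\|_1}(zF(s))\le\Psi(s,z)\le|z|F(s),\qquad F(s)^2\le\|w\|_1\int_K\frac{G(t,s)^2}{w(t)}\dd t .$$
So the second term of \eqref{adm} is finite if and only if
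\begin{equation}\label{adm2}
\mu(A^c)<\infty\qquad\text{and}\qquad\int_A\Psi\dd\mu<\infty .
\end{equation}
Suppose that $G$ is admissible. Let $\mathcal H$ be the space of functions $f$ on $S$ that vanish a.e.\ on $\{F=0\}$ and satisfy $\sigma^2\int f^2+\int_A\psi(zf)\dd\mu<\infty$. By the above inequalities, $\mathcal H$ contains $G\varphi$ for bounded $\varphi$. It also contains $G(t,\cdot)$ for a.a.\ $t$. For $f\in\mathcal H$, set
$$I(f)=\sigma W(f)+\int_Azf\dd\tilde J+\int_{A^c}zf\dd J .$$
Finally, let
$$\beta(s)=b+\int z\big(\one_{|z|F(s)\le1}-\one_{|z|\le1}\big)\,\nu(\mathrm dz)$$
if $0<F(s)<\infty$, and $\beta(s)=0$ otherwise. Then
\begin{equation}\label{beta}
|\beta|F\le(2+|b|)\,\Phi_1(F),\qquad\text{where }\ \Phi_1(x)=\Phi(x)+\int_{|z|>1}(1\wedge|zx|)\,\nu(\mathrm dz).
\end{equation}

\begin{prop}\label{fubini}
Let $G$ be admissible on $K$.
\begin{itemize}
\item[(a)] The field $Z_t=I(G(t,\cdot))$ has a version with paths in $L^1(K)$, and $\scal Z\varphi=I(G\varphi)$ a.s.\ for bounded $\varphi$.
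\item[(b)] A function $f\in\mathcal H$ lies in $L(\dot X,S)$ if and only if $\beta f\in L^1(S)$, and then $\scal{\dot X}f=I(f)+\int_S\beta f$.
\item[(c)] If $\beta F\in L^1(S)$, then $Y_t=\scal{\dot X}{G(t,\cdot)}$ is defined for a.a.\ $t\in K$, has a version with paths in $L^1(K)$, and $\scal Y\varphi=\scal{\dot X}{G\varphi}$ a.s.\ for bounded $\varphi$.
\end{itemize}
\end{prop}

\begin{proof}
(a) There are finitely many atoms of $J$ in $A^c$, and $F<\infty$ at each of them. So the last term of $I$ satisfies the claim. Write $zG\one_A=g_1+g_2$, where $g_1$ is the part on which $|zG|\le w$. Then $g_1^2\le2w\psi_w(zG)\one_A$ and $|g_2|\le2\psi_w(zG)\one_A$. Using \eqref{adm}, \eqref{adm2} and $\sqrt a\le w+a/w$, we see that $\sigma G$, $g_1$ and $g_2$ are Bochner integrable functions of $t\in K$, with values in $L^2(S)$, $L^2(\mu)$ and $L^1(\mu)$ respectively. Integration against $W$ or $\tilde J$ is a bounded linear map from these spaces to $L^1(\Omega)$, so it commutes with Bochner integrals.

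(b) We have $\int1\wedge(zf)^2\dd\mu<\infty$, and
\begin{equation}\label{diff}
U(f)-\beta f=\int\big(\tau(zf)-zf\one_A\big)\,\nu(\mathrm dz),\qquad|\tau(zf)-zf\one_A|\le2\psi(zf)\one_A+\one_{A^c}.
\end{equation}
The last bound is $\mu$-integrable, which gives the equivalence. The sum of the three random terms in \eqref{RR} equals $I(f)-\int(\tau(zf)-zf\one_A)\dd\mu$, which gives the formula.

(c) This follows from (a), (b) and the ordinary Fubini theorem for $\beta G$.
\end{proof}

Conversely, every integrable field that is linear in the noise comes from an admissible kernel.

\begin{prop}\label{converse}
Let $Y$ be a random field with paths in $L^1(K)$. Suppose that for each $\varphi\in\D(K)$ there is $T\varphi\in L(\dot X,S)$ such that $\scal Y\varphi-\scal{\dot X}{T\varphi}$ is a.s.\ constant. Then there is an admissible kernel $G$ on $K$ such that $T\varphi=G\varphi$ a.e.\ on $S$, for each $\varphi\in\D(K)$.
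\end{prop}

\begin{proof}
View $L^1(K)$ as a subspace of $\R^\N$ by means of a dense sequence $(\varphi_n)$, and extend its norm $\|\cdot\|$ by $+\infty$. Let $x(s)=(T\varphi_n(s))_n$. Take an independent copy $(Y',W',J')$ of $(Y,W,J)$, and let $\Xi=Y-Y'$. If $\mu(B)<\infty$, then by \eqref{RR}, $\Xi$ is the sum of three independent symmetric vectors in $\R^\N$, two of which are
$$\Gamma=\sigma(W-W')(x)\qquad\text{and}\qquad\Xi_B=\int_Bzx(s)\dd(J-J').$$
If $\xi$ and $\eta$ are independent and symmetric, then $\xi+\eta$ and $\xi-\eta$ have the same law, so $\PR(\|\xi\|>r)\le2\PR(\|\xi+\eta\|>r)$. Hence $\Gamma$ and $\Xi_B$ lie in $L^1(K)$, and $\|\Xi_B\|$ is bounded in probability uniformly in $B$.

\emph{The jumps.} Suppose that $\nu\neq0$. The vector $\Xi_B$ has the law of $\sum\varepsilon_iz_ix(s_i)$, where the $(s_i,z_i)$ are Poisson points of intensity $2\mu$ on $B$ and the $\varepsilon_i$ are independent signs. By L\'evy's inequality \cite[Proposition 2.3]{LT},
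$$1-\exp\big(-2\mu(B\cap\{|z|\,\|x(s)\|>r\})\big)\le4\,\PR(\|\Xi\|>r).$$
As $B$ is arbitrary, $\mu(|z|\,\|x(s)\|>r)\to0$ when $r\to\infty$. Thus $x(s)\in L^1(K)$ a.e., and we can write $x(s)=G(\cdot,s)$ with $G$ Borel. Fix $r$ such that $A_r=\{|z|F\le r\}$ satisfies $\mu(A_r^c)<\infty$, and let $B_k\uparrow A_r$ with $\mu(B_k)<\infty$.

The Hoffmann-J{\o}rgensen inequality \cite[Proposition 6.8]{LT} states that a sum $\Sigma$ of independent symmetric vectors of norm at most $r$ satisfies $\E\|\Sigma\|\le6(r+r_0)$ whenever $\PR(\|\Sigma\|>r_0)\le1/24$. By binomial approximation of the Poisson law, it follows that $\sup_k\E\|\Xi_{B_k}\|<\infty$. Since $\E|\Xi_{B_k}(t)|$ is non-decreasing in $k$, the function $w(t)=1+2\sup_k\E|\Xi_{B_k}(t)|$ is integrable on $K$.

Fix $t$ and $k$, and put $\xi=\Xi_{B_k}(t)$. For $0<u\le1/w(t)$, we have $\E(1-\cos u\xi)\le\frac12$, and therefore
$$\int_{B_k}\big(1-\cos(uzG(t,s))\big)\dd\mu=-\tfrac12\log\E\cos u\xi\le\E(1-\cos u\xi).$$
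We integrate against $u^{-2}\mathrm du$, using
$$\int_0^{1/w}\frac{1-\cos uy}{u^2}\dd u\ge c\,\psi_w(y),\qquad\int_0^\infty\frac{1-\cos uy}{u^2}\dd u=\frac\pi2|y| .$$
This gives $\int_{B_k}\psi_{w(t)}(zG(t,s))\dd\mu\le Cw(t)$. Hence $\int_{A_r}\Psi\dd\mu<\infty$, and the second term of \eqref{adm} is finite.

\emph{The Gaussian part.} Suppose that $\sigma>0$. By Fernique's theorem, $\E\|\Gamma\|<\infty$. Let $(e_k)$ be an orthonormal basis of $L^2(S)$, and let
$$\xi_k=(W-W')(e_k)/\sqrt2,\qquad\gamma_k=\E(\xi_k\Gamma)/(\sigma\sqrt2)\in L^1(K).$$
Then $\scal{\gamma_k}{\varphi_n}=\int_Se_k\,T\varphi_n$ and $\E(\Gamma\mid\xi_1,\dots,\xi_N)=\sigma\sqrt2\sum_{k\le N}\xi_k\gamma_k$. Taking expected norms shows that $v=(\sum_k\gamma_k^2)^{1/2}$ is integrable on $K$. The kernel $G(t,\cdot)=\sum_k\gamma_k(t)e_k$ satisfies $\|G(t,\cdot)\|_2=v(t)$, so $F\in L^2(S)$, and $G\varphi_n=T\varphi_n$. The first term of \eqref{adm} is finite with $w=1+v$.

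The identities $G\varphi_n=T\varphi_n$ determine $G$ almost everywhere. So if $\sigma>0$ and $\nu\ne0$, the two kernels agree, and we add the two weights. For the same reason, adding a given $\varphi$ to the sequence $(\varphi_n)$ does not change $G$, and so $G\varphi=T\varphi$.
\end{proof}

\subsection{The criterion}
For the kernel $G(t,s)=\rho(t-s)$ on $K$, we write $F_K$ and $\beta_K$ for $F$ and $\beta$.

\begin{theo}\label{main1}
Assume \textup{(H1)}. Then $\ugen$ has a random field representation if and only if $\rho$ is a locally integrable function and, for every ball $K$,
\begin{itemize}
\item[(i)] the kernel $\rho(t-s)$ is admissible on $K$;
\item[(ii)] there is $c_K\in L^1(K)$ such that $\int_S\beta_K\,(\varphi*\check\rho)\dd s=\int_Kc_K\varphi\dd t$ for all $\varphi\in\D(K)$.
\end{itemize}
The representation is then $Z+c_K$ on $K$. Moreover, suppose that \textup{(i)} holds for every $K$.
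\begin{itemize}
\item[(a)] If $\beta_KF_K\in L^1(S)$ for every $K$, in particular if $b=0$ and $\nu$ is symmetric, then \textup{(ii)} holds, \textup{(H2)} holds for a.a.\ $t$, and the representation is $\umild$.
\item[(b)] If $S+B\subset S$ for some ball $B$, as for a half-space or an orthant, then \eqref{adm} holds with $w=1$.
\item[(c)] If $S=\R^d$, then \textup{(ii)} holds.
\end{itemize}
In particular, if $S=\R^d$, the representation exists if and only if $\rho\in L^1_\loc$ and
$$\sigma^2\int_{\R^d}\rho^2+\int_{\R^d}\int_\R\Big(1\wedge\int_{|t|<1}\psi\big(z\rho(t-s)\big)\dd t\Big)\nu(\mathrm dz)\dd s<\infty .$$
\end{theo}

\begin{proof}
Suppose that $Y$ represents $\ugen$. Proposition \ref{converse} gives an admissible $G$ with $G\varphi=\varphi*\check\rho$ a.e. Using a dense sequence of test functions, we get $G(\cdot,s)=\rho(\cdot-s)$ in $\D'(K)$ for a.a.\ $s\in S$. As $K$ is arbitrary, $\rho\in L^1_\loc$ and (i) holds. Under (i) and (H1), Proposition \ref{fubini} gives
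\begin{equation}\label{dec}
\scal\ugen\varphi=\scal Z\varphi+\int_S\beta_K\,(\varphi*\check\rho)\dd s,\qquad\varphi\in\D(K).
\end{equation}
So $Y-Z$ is a deterministic element of $L^1(K)$, which is (ii). Conversely, under (i) and (ii), \eqref{dec} shows that $Z+c_K$ represents $\ugen$ on $K$. These fields agree a.e.\ on overlaps, so they define a field on $\R^d$.

(a) This is Proposition \ref{fubini}(c).

(b) Choose balls $K'\supset K+B$ and $K''\supset K'-B$, and let $A',A''$ be the corresponding sets $A$. Let $w$ be a weight for $K'$. If $h\in B$ and $(s,z)\in A''$, then $(s+h,z)\in A'$. Therefore
$$\int_{A''}\int_K\psi_{w(t+h)}(z\rho(t-s))\dd t\dd\mu\le\int_{A'}\int_{K'}\psi_{w(t)}(z\rho(t-s))\dd t\dd\mu<\infty .$$
We average over $h\in B$. Since $\psi_w$ is convex and non-increasing in $w$, we may replace $w(t+h)$ by the constant $\|w\|_1/|B|$, hence also by $1$. As the complement of $A''$ has finite measure, the second term of \eqref{adm} is finite with $w=1$. The same averaging applies to the first term.

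(c) Let $Z^\circ_t$ be the sum of the three random terms in \eqref{RR} for $f=\rho(t-\cdot)$. By \eqref{diff} and (b), $Z^\circ-Z$ is a deterministic element of $L^1(K)$. So $Z^\circ$ has locally integrable paths, and by \eqref{dec}, $\ugen-Z^\circ$ is a deterministic linear functional. It is a distribution: by \eqref{beta}, $\beta_KF_K$ is locally bounded, so the last term of \eqref{dec} is a pointwise limit of distributions. By stationarity of the noise, $\ugen-Z^\circ$ is translation invariant, hence constant. This gives (ii).

For the last assertion, cover $K$ by finitely many unit balls.
\end{proof}

\begin{rem}\label{counter}
Without symmetry, the representation may exist while $\umild$ is defined nowhere. Take $S=[0,1]\times\R$, $\sL=\partial_1(1+\partial_2)$ and
$$\rho(t)=e^{-t_2}\one_{t_1>0,\,t_2>0}+h(t_2),\qquad h(y)=\sin(y^2)/y .$$
Let $\dot X$ be Poisson noise: $b=1$, $\sigma=0$, $\nu=\delta_1$. Then $f\in L(\dot X,S)$ if and only if $\int_S1\wedge|f|<\infty$. Integration by parts shows that $\varphi*\check\rho$ decays rapidly on $S$, so (H1) holds. Condition (i) holds because $h\in L^2$. Condition (ii) holds because $\beta_K=1$ outside a bounded set and $\int_{-n}^nh(t_2-y)\dd y\to0$ locally uniformly in $t_2$. But $h\notin L^1$, so (H2) fails at every $t$.
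\end{rem}

\section{Necessary and sufficient condition for the existence of a random field solution}\label{s5}

From now on, no fundamental solution is fixed and (H1) is not assumed.

\subsection{Linear solutions}

\begin{theo}\label{main2}
For every operator $\sL$ and every noise $\dot X$, the following are equivalent:
\begin{itemize}
\item[(i)] $\sL$ has a fundamental solution in $L^\Phi_\loc(\R^d)$;
\item[(ii)] there is a Borel function $G$ on $\R^d\times S$, with $\sL G(\cdot,s)=\delta_s$ for all $s\in S$, such that $Y_t=\scal{\dot X}{G(t,\cdot)}$ is defined for a.a.\ $t$ and is a linear random field solution;
\item[(iii)] equation \eqref{eq} has a linear random field solution.
\end{itemize}
\end{theo}

The proof uses two lemmas.

\begin{lem}\label{runge}
Let $O$ and $O'$ be bounded convex open sets with $\overline{O'}\subset O$. If $h\in L^\Phi(O)$ and $\sL h=0$ in $O$, then $h$ is the limit in $L^\Phi(O')$ of smooth solutions of the same equation on $\R^d$.
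\end{lem}

\begin{proof}
Mollifications of $h$ converge in $L^\Phi(O')$, and they are smooth solutions on a convex neighborhood of $\overline{O'}$. By Malgrange's theorem \cite[Theorem 7.3.6]{Ho}, a smooth solution on a convex open set is a locally uniform limit of sums of exponential-polynomial solutions. We take real parts.
\end{proof}

\begin{lem}\label{average}
Let $G$ be admissible on $K=B(a,R)$, and let $0<r<R$. Suppose that $\sL G(\cdot,s)=\delta_s$ in $K$ for all $s$ in a set $Q\subset S\cap B(a,r)$ of positive measure. Then there is $E\in L^\Phi(B(0,R-r))$ with $\sL E=\delta_0$ in $B(0,R-r)$.
\end{lem}

\begin{proof}
Shrinking $Q$, we assume that $F\le M$ on $Q$, so that $Q\times\{|z|\le1/M\}\subset A$. The function
$$v(t)=w(t)+\int_Q\Big(|G(t,s)|+\frac{\sigma^2G(t,s)^2}{w(t)}\Big)\dd s+\int_A\psi_{w(t)}(zG(t,s))\dd\mu$$
is integrable on $K$. Since $\psi(y/v)=\psi_v(y)/v\le\psi_w(y)/v$, we have
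$$\int_Q\Phi\big(G(t,s)/v(t)\big)\dd s\le3+\nu(|z|>1/M).$$
Hence $\|G(t,\cdot)\|_{L^\Phi(Q)}\le Cv(t)$. For $|y|<R-r$, let
$$E(y)=\frac1{|Q|}\int_QG(s+y,s)\dd s=\frac1{|Q|}\int_K\one_Q(t-y)\,G(t,t-y)\dd t .$$
The first expression shows that $\sL E=\delta_0$. The second, with Minkowski's inequality, gives $\|E\|_{L^\Phi}\le C\|v\|_1/|Q|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i)$\Rightarrow$(ii). Let $\rho\in L^\Phi_\loc$ be a fundamental solution. Partition $\R^d$ into unit cubes $Q_k$, $k\ge1$, and let $B_k$ be the ball centered at $0$ with radius $\frac12\operatorname{dist}(0,Q_k)$. Choose $\eta_k>0$ with $\Phi_1(\eta_k)\le2^{-k}$; in particular, $\eta_k\le2^{-k}$. If $B_k$ is empty, let $\rho_k=\rho$. Otherwise, the convex set $B_k-Q_k$ is at positive distance from $0$. By Lemma \ref{runge}, subtracting a smooth solution of $\sL h=0$ from $\rho$ gives a fundamental solution $\rho_k$ with
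$$\int_{B_k-Q_k}\Phi(\rho_k)\le\eta_k .$$
Set $G(t,s)=\rho_k(t-s)$ for $s\in S\cap Q_k$.

Fix a ball $K$, and let $H(s)=\int_K\Phi(G(t,s))\dd t\ge F(s)$. This function is bounded on each $S\cap Q_k$. For all but finitely many $k$, we have $K\subset B_k$, and then $H\le\eta_k$ on $S\cap Q_k$. Thus $\int_S(H+\Phi_1(F))<\infty$. This integral dominates \eqref{adm} with $w=1$, and by \eqref{beta}, $\beta F\in L^1(S)$. Proposition \ref{fubini}(c) now shows that $Y$ has locally integrable paths and that $\scal Y\varphi=\scal{\dot X}{G\varphi}$. Since $G(\sL^*\varphi)=\varphi$ on $S$, $Y$ is a linear solution.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Let $G$ be given by Proposition \ref{converse} on $K=B(0,R)$. For $\varphi\in\D(K)$, the variable $\scal{\dot X}{G(\sL^*\varphi)-\varphi}$ is constant, so $G(\sL^*\varphi)=\varphi$ a.e.\ on $S$. Hence $\sL G(\cdot,s)=\delta_s$ in $K$ for a.a.\ $s\in S$. By Lemma \ref{average}, for each $n$ there is $E_n\in L^\Phi(B(0,n+1))$ with $\sL E_n=\delta_0$ in that ball. Using Lemma \ref{runge}, we successively subtract from $E_{n+1}$ a global solution of $\sL h=0$ so that $\|E_{n+1}-E_n\|_{L^\Phi(B(0,n))}\le2^{-n}$. Then $(E_n)$ converges in $L^\Phi_\loc$ to a fundamental solution.
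\end{proof}

\subsection{Arbitrary solutions}
A general solution differs from a linear one by a solution of $\sL h=0$ that may depend on the noise in any way. If $\sL$ is not hypoelliptic, then $h$ can be very singular, and we must show that it cannot cancel the singularities produced by the noise.

\begin{theo}\label{main3}
Suppose that $S$ has non-empty interior, and that one of the following holds:
\begin{itemize}
\item[(a)] $\sigma>0$;
\item[(b)] $\sigma=0$ and $\int_{|z|\le1}|z|\,\nu(\mathrm dz)<\infty$;
\item[(c)] $\sL$ is hypoelliptic;
\item[(d)] $\sL$ is the wave operator.
\end{itemize}
Then \eqref{eq} has a random field solution if and only if $\sL$ has a fundamental solution in $L^\Phi_\loc(\R^d)$. In case \textup{(a)}, this is equivalent to
\begin{equation}\label{hor}
\int_{\R^d}\frac{\mathrm d\xi}{\tilde P(\xi)^2}<\infty ,
\end{equation}
and if \eqref{hor} fails, then almost surely there is no non-empty open subset of $S$ on which \eqref{eq} has a locally integrable solution.
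\end{theo}

Sufficiency is contained in Theorem \ref{main2}. Necessity in case (d) is proved in Section \ref{swave}. Case (b) follows from the next lemma, because there $L^\Phi_\loc=L^1_\loc$.

\begin{lem}\label{onejump}
If $\nu\ne0$ and \eqref{eq} has a random field solution, then $\sL$ has a fundamental solution in $L^1_\loc(\R^d)$.
\end{lem}

\begin{proof}
Almost surely, $\dot X$ lies in the Borel subspace $\mathcal R=\sL(L^1_\loc(\R^d))$. Choose a bounded set $B\subset S\times(\R\setminus\{0\})$ with $0<\mu(B)<\infty$. Write $\dot X=\dot X_1+\sum z_i\delta_{s_i}$, where the sum is over the atoms of $J$ in $B$ and is independent of $\dot X_1$. Conditioning on there being no atom gives $\dot X_1\in\mathcal R$ a.s. Conditioning on there being exactly one then gives $z\delta_s\in\mathcal R$ for $\mu$-a.a.\ $(s,z)\in B$. By translation, $\delta_0\in\mathcal R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}, case (c)]
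Let $Y$ be a solution and $\rho$ a fundamental solution. Choose $\chi\in\D(\R^d)$, supported in $S$, with $\chi=1$ on a ball $B(a,3r)$. The distribution $u=\rho*(\chi\dot X)$ satisfies $\scal u\varphi=\scal{\dot X}{\chi\cdot(\varphi*\check\rho)}$. On $B(a,3r)$, we have $\sL(u-Y)=0$, so $u-Y$ is smooth there, and $u\in L^1(B(a,2r))$ a.s. By Proposition \ref{converse} and Lemma \ref{average}, there is $E\in L^\Phi(B(0,r))$ with $\sL E=\delta_0$ in $B(0,r)$. Since $\rho-E$ is smooth on $B(0,r)$ and $\rho$ is smooth away from $0$, we get $\rho\in L^\Phi_\loc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}, case (a)]
By \cite[Theorem 10.2.1]{Ho}, there is a fundamental solution $E$ such that $\tilde P\,\widehat{\chi E}$ is bounded for every $\chi\in\D(\R^d)$. Under \eqref{hor}, its real part lies in $L^2_\loc=L^\Phi_\loc$. It therefore suffices to prove the following: if $Q\subset S$ is an open cube and $\dot X|_Q\in\mathcal R:=\sL(L^1(Q))$ with positive probability, then \eqref{hor} holds. We assume that \eqref{hor} fails.

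\emph{Step 1: an inequality for the Gaussian part.} By independence, there is a distribution $y$ with $\PR(\sigma\dot W+y\in\mathcal R)>0$. Subtracting two independent copies shows that $p:=\PR(\dot W\in\mathcal R)>0$. Let $\varepsilon>0$. Every $u\in L^1(Q)$ is the sum of a function in $L^2(Q)$ and a function of $L^1$-norm at most $\varepsilon$. Hence there is a constant $M_\varepsilon$ such that, with probability at least $p/2$,
\begin{equation}\label{dual}
|\scal{\dot W}\varphi|\le M_\varepsilon\|\sL^*\varphi\|_2+\varepsilon\|\sL^*\varphi\|_\infty\qquad\text{for all }\varphi\in\D(Q).
\end{equation}

\emph{Step 2: a random test function.} Let $(e_k)$ be the orthonormal basis of $L^2(Q)$ formed by sines and cosines, and let $\pm\lambda_k$ be the frequencies of $e_k$. The function $\tilde P$ is even and bounded below by a positive constant. Fix $\theta\in\D(Q)$ with $0\le\theta\le1$ and $\theta\not\equiv0$, and put
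$$a_k=\tilde P(\lambda_k)^{-2},\qquad\Theta_N=\sum_{|\lambda_k|\le N}a_k,\qquad\varphi_N=\theta\sum_{|\lambda_k|\le N}a_kW(e_k)e_k .$$
By Taylor's formula, $\tilde P(\xi+\eta)\le C\tilde P(\xi)$ for $\eta$ in a bounded set. So $\Theta(N):=\int_{|\xi|\le N}\tilde P^{-2}$ satisfies $\Theta(N)\le C\Theta_{N+C}$, and $\Theta_N\to\infty$.

The variable $\scal{\dot W}{\varphi_N}=\sum a_kW(e_k)W(\theta e_k)$ has mean $c_0\Theta_N$, where $c_0=|Q|^{-1}\int\theta$. By Bessel's inequality, its variance is
$$\sum_ka_k^2\|\theta e_k\|_2^2+\sum_{k,l}a_ka_l\scal{\theta e_k}{e_l}^2\le2\sum_ka_k^2\le C\Theta_N ,$$
where all sums are over frequencies of size at most $N$. For $N\ge2$, Leibniz' formula gives $|\sL^*(\theta e_k)|\le C\tilde P(\lambda_k)$ and $|\nabla\sL^*(\theta e_k)|\le CN\tilde P(\lambda_k)$. So the centered Gaussian field $\sL^*\varphi_N$ has variance at most $C\Theta_N$, and its increment between $t$ and $t'$ has variance at most $C\Theta_NN^2|t-t'|^2$. Using Dudley's entropy bound \cite[Theorem 11.17]{LT} for the supremum, we obtain
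$$\E\|\sL^*\varphi_N\|_2\le C\sqrt{\Theta_N},\qquad\E\|\sL^*\varphi_N\|_\infty\le C\sqrt{\Theta_N\log N}.$$
We apply \eqref{dual} to $\varphi_N$, together with the Chebyshev and Markov inequalities. For large $N$,
$$\tfrac12c_0\Theta_N\le C_p\big(M_\varepsilon\sqrt{\Theta_N}+\varepsilon\sqrt{\Theta_N\log N}\big),$$
where $C_p$ does not depend on $\varepsilon$. As $\varepsilon$ is arbitrary, $\Theta_N=o(\log N)$. Hence $\Theta(N)=o(\log N)$.

\emph{Step 3: the integral cannot diverge so slowly.} The function $\Theta$ is a parameter integral of a semialgebraic function. By the theorem of Comte, Lion and Rolin \cite{CLR} (see also \cite[Theorem 1.3]{CM}), it is a polynomial in globally subanalytic functions of $N$ and logarithms of such functions. For large $N$, a globally subanalytic function is given by a convergent Puiseux series in $1/N$. Thus $\Theta(N)$ is a polynomial in $\log N$ whose coefficients are such series, and
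$$\Theta(N)\sim c\,N^r(\log N)^j\qquad\text{for some }c>0,\ r\in\mathbb Q,\ j\in\{0,1,2,\dots\}.$$
Such a function cannot be both unbounded and $o(\log N)$. This is a contradiction.
\end{proof}

\begin{rem}\label{open}
Combining Theorems \ref{main2} and \ref{main3} with Lemma \ref{onejump}, the existence of a random field solution is left undecided in only one situation. The noise is pure jump with infinite variation, $\sL$ is neither hypoelliptic nor a wave operator, and $\sL$ has a fundamental solution in $L^1_\loc$ but none in $L^\Phi_\loc$. There we have excluded linear solutions only.
\end{rem}

\section{Examples}\label{s6}

In this section, $S$ has non-empty interior. For $p>1$, let $(\mathrm N_p)$ be the following condition on the noise:
$$(\mathrm N_p)\qquad\begin{cases}
\text{no condition}&\text{if }p>2,\\
\sigma=0\ \text{ and }\ \int_{|z|\le1}z^2\log(1/|z|)\,\nu(\mathrm dz)<\infty&\text{if }p=2,\\
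\sigma=0\ \text{ and }\ \int_{|z|\le1}|z|^p\,\nu(\mathrm dz)<\infty&\text{if }p<2 .
\end{cases}$$
Suppose that, in each large ball, the measure of $\{|\rho|>y\}$ is of exact order $y^{-p}$ as $y\to\infty$. Since $\Phi(y)\le y\Phi'(y)\le2\Phi(y)$ for $y>0$, we have $\rho\in L^\Phi_\loc$ if and only if $\int_1^\infty\Phi(y)y^{-p-1}\dd y<\infty$. The identity
$$\int_1^\infty\psi(zy)y^{-p-1}\dd y=|z|^p\int_{|z|}^\infty\psi(u)u^{-p-1}\dd u$$
then shows that
\begin{equation}\label{Np}
\rho\in L^\Phi_\loc\iff(\mathrm N_p).
\end{equation}

\subsection{The stochastic heat equation}

\begin{theo}
The equation $(\partial_t-\Delta)u=\dot X$ on $\R\times\R^n$ has a random field solution if and only if $(\mathrm N_{1+2/n})$ holds.
\end{theo}

\begin{proof}
The operator is hypoelliptic, so every fundamental solution differs from the heat kernel $\rho$ by a smooth function. By scaling, $\{\rho>y\}$ has measure $cy^{-1-2/n}$, and this set shrinks to the origin. Apply \eqref{Np} and Theorem \ref{main3}(c).
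\end{proof}

For positive jumps and $\sigma=0$, the mild solution with zero initial condition exists if and only if $(\mathrm N_{1+2/n})$ holds and $\int_{z>1}(\log z)^{n/2}\nu(\mathrm dz)<\infty$ \cite[Theorem 1]{CK}. The first condition is thus an obstruction to every solution, while the second is tied to the choice of kernel.

\subsection{The stochastic wave equation}\label{swave}
Let $\square=\partial_t^2-\Delta$ on $\R\times\R^n$.

\begin{theo}\label{wave}
The equation $\square u=\dot X$ has a random field solution if and only if $n=1$, or $n=2$ and $(\mathrm N_2)$ holds. In these cases, the forward fundamental solution lies in $L^\Phi_\loc$.
\end{theo}

Together with Theorem \ref{main2}, this proves Theorem \ref{main3}(d). The main point is the following proposition. Its proof shows that a solution would be close, at each frequency scale, to a sparse vector, while the noise is not.

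\begin{prop}\label{wave2}
If $n=2$ and $\square u=\dot X$ has a random field solution, then
$$\int_{|z|\le1}z^2\log(1/|z|)\,\nu(\mathrm dz)<\infty .$$
\end{prop}

\begin{proof}
Let $Y$ be a solution and let $Q=[-\frac72,\frac92)^2$, which we identify with the torus $\T=\R^2/(8\Z)^2$. A translation and a dilation replace $\nu$ by a multiple of a dilate of $\nu$, so we may assume that $S\supset[0,5]\times Q$. We write $|D|=\sqrt{-\Delta}$, and $j$ denotes a large integer.

\emph{Step 1: three times.} By Fubini's theorem, we can fix $t\in(2,3)$ and $h\in(1,2)$ such that, almost surely, $t$ and $t\pm h$ are Lebesgue points of $s\mapsto Y(s,\cdot)\in L^1(Q)$. For $\varphi\in\D((-1,2)^2)$, let
$$k_\varphi(s,\cdot)=\frac{\sin\big((h-|s-t|)_+|D|\big)}{|D|}\,\varphi .$$
By finite speed of propagation, $k_\varphi$ is supported in $(0,5)\times(-3,4)^2$, and it may be computed either on $\R^2$ or on $\T$. It is continuous, and
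$$\square k_\varphi=(\delta_{t-h}+\delta_{t+h})\otimes\varphi-2\delta_t\otimes\cos(h|D|)\varphi .$$
We test the equation against mollifications of $k_\varphi$ in the variable $s$ and pass to the limit. This gives
\begin{equation}\label{three}
\scal{\dot X}{k_\varphi}=\scal f\varphi+\scal g{\cos(h|D|)\varphi}\qquad\text{a.s.},
\end{equation}
where $f=Y(t-h,\cdot)+Y(t+h,\cdot)$ and $g=-2Y(t,\cdot)$ lie in $L^1(\T)$.

\emph{Step 2: frequency scales.} Let $H_j$ be the space of real trigonometric polynomials with frequencies $\lambda\in2\pi\Z^2$, $2^j\le|\lambda|<2^{j+1}$. We give it the norm $|\cdot|$ of $L^2([0,1]^2)$. Its dimension $n_j$ is of order $4^j$. Fix $\theta\in\D((-1,2)^2)$ equal to $1$ on $[0,1]^2$, and define the random vector $V_j\in H_j$ by
$$\scal{V_j}p=\scal{\dot X}{k_{\theta p}},\qquad p\in H_j .$$
Let $q$ be the part of the Fourier series of $\theta p$ on $\T$ with frequencies $2^{j-1}\le|\xi|\le2^{j+2}$. Since $\hat\theta$ decays rapidly, the remaining Fourier coefficients have $\ell^1$-norm at most $C2^{-j}|p|$. In particular, $\frac12|p|\le\|q\|_2\le C|p|$. The Cauchy--Schwarz inequality and Parseval's identity give
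\begin{equation}\label{kb}
\|k_{\theta p}\|_\infty\le C|p|,\qquad\|k_{\theta p}\|_2^2\ge c\,4^{-j}|p|^2 .
\end{equation}

\emph{Step 3: $V_j$ is close to a sparse vector.} Let $\kappa\in\D(\{0<|\xi|<8\})$ be real and even, with $\kappa=1$ for $\frac12\le|\xi|\le4$. Let $\Delta_j$ be the Fourier multiplier $\kappa(2^{-j}\xi)$ on $\T$. Let $\Lambda_j\subset\T$ be the grid of mesh $\ell_j=2^{-j-2}$, and let $x_j(x)$ be the lower left corner of the grid square containing $x$. For trigonometric polynomials with frequencies $|\xi|\le2^{j+3}$, the inner product of $L^2(\T)$ equals its Riemann sum over $\Lambda_j$.

It follows that the operator $f\mapsto(\Delta_jf(x_j(\cdot)))_j$ is bounded from $L^2(\T)$ to $L^2(\T;\ell^2)$. The gradient in $y$ of its kernel has $\ell^2$-norm at most $C\operatorname{dist}(x,y)^{-3}$. By the Calder\'on--Zygmund theorem \cite[Chapter I, \S\S5--6]{St}, it is of weak type $(1,1)$. Hence
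$$R(x)=\sum_j\big(\Delta_jf(x_j(x))^2+\Delta_jg(x_j(x))^2\big)<\infty\qquad\text{for a.a.\ }x .$$
Fix $\varepsilon>0$ with $64\varepsilon4^j\le n_j/2$ for all large $j$. Choose a random $M$ such that $O=\{R>M\}$ has measure at most $\varepsilon$. Split the vector
$$y_j=\ell_j\big(\Delta_jf(x),\Delta_jg(x)\big)_{x\in\Lambda_j}$$
as $y_j'+y_j''$, where $y_j''$ retains the entries of those squares that are more than half covered by $O$. Then $y_j''$ has at most $4\varepsilon\ell_j^{-2}\le n_j/2$ non-zero entries, and $\sum_j|y_j'|^2\le2\int_{O^c}R<\infty$.

Since $\Delta_jq=q$, \eqref{three} gives
$$\scal{V_j}p=\ell_j^2\sum_{x\in\Lambda_j}\big(\Delta_jf\cdot q+\Delta_jg\cdot\cos(h|D|)q\big)(x)+O\big(2^{-j}|p|\,(\|f\|_1+\|g\|_1)\big).$$
Thus $V_j=T_jy_j+O(2^{-j})$ a.s., where $T_j$ is a deterministic linear map with $\|T_j\|\le C$. Let $\mathcal U_j$ be the union of the images under $T_j$ of the coordinate subspaces of dimension at most $n_j/2$. It is a deterministic union of at most $2^{2\#\Lambda_j}\le e^{C_0n_j}$ subspaces, and
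\begin{equation}\label{close}
\sum_j\operatorname{dist}(V_j,\mathcal U_j)^2<\infty\qquad\text{a.s.}
\end{equation}

\emph{Step 4: a lower bound on the distance.} Let $v_j=\int_{|z|\le16^{-j}}z^2\,\nu(\mathrm dz)$, and consider only those $j$ with $v_j\ge4^{-j}$. By \eqref{kb} and the L\'evy--Khintchine formula,
$$\big|\E\,e^{i\scal{V_j}p}\big|\le\exp\big(-c\,v_j4^{-j}|p|^2\big)\qquad\text{for }|p|\le c\,16^j .$$
Fix one of the subspaces that make up $\mathcal U_j$. Let $\Pi$ be the orthogonal projection onto a subspace orthogonal to it, of dimension $m=\lceil n_j/2\rceil$. Let $\gamma$ be an independent standard Gaussian vector in the range of $\Pi$. For $\eta>0$ and $r^2=\eta v_j$,
\begin{align*}
\PR(|\Pi V_j|\le r)&\le e^{m/2}\,\E\exp\Big(-\frac{m|\Pi V_j|^2}{2r^2}\Big)=e^{m/2}\,\E\exp\Big(i\frac{\sqrt m}r\scal{V_j}\gamma\Big)\\
&\le e^{m/2}\Big((1+c/\eta)^{-m/2}+\PR\big(|\gamma|^2>c\,\eta\,16^j\big)\Big).
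\end{align*}
The last probability is at most $2^{m/2}\exp(-c\eta16^j/4)$. Fix $\eta$ small enough in terms of $c$ and $C_0$. Summing over the subspaces, we get, for large $j$,
$$\PR\big(\operatorname{dist}(V_j,\mathcal U_j)^2\le\eta v_j\big)\le\tfrac12 .$$
Now integrate \eqref{close} over an event of probability at least $\frac34$ on which the sum is bounded. This shows that $\sum\eta v_j/4<\infty$, the sum being over the $j$ with $v_j\ge4^{-j}$. Hence $\sum_jv_j<\infty$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wave}]
If $n=1$, the forward fundamental solution is bounded, and Theorem \ref{main2} applies.

Let $n\ge2$. On the set $|\xi_0-|\xi||\le1\le|\xi|$, we have $\tilde P(\xi_0,\xi)\le C|\xi|$, so \eqref{hor} fails. By Theorem \ref{main3}(a), there is no solution if $\sigma>0$. We therefore assume that $\sigma=0$ and $\nu\neq0$.

If $n=2$, then $(\mathrm N_2)$ is necessary by Proposition \ref{wave2}. It is sufficient by Theorem \ref{main2}, because \eqref{Np} applies with $p=2$ to $\rho=(2\pi)^{-1}(t^2-|x|^2)^{-1/2}\one_{|x|<t}$.

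If $n\ge3$, then by Lemma \ref{onejump} it suffices to show that no fundamental solution $E$ is locally integrable. Let $v$ solve $\square v=0$, with $v(0,\cdot)\in\D(\R^n)$, $v(0,0)=1$ and $\partial_tv(0,\cdot)=0$. The classical dispersive estimate gives $|v|+|\partial_tv|\le C(1+|t|)^{-(n-1)/2}$. Take $\chi\in\D(\R)$ equal to $1$ near $0$, and let $\varphi_N(t,x)=\chi(t)v(Nt,Nx)$. These test functions are supported in a fixed compact set, and
$$|\square\varphi_N|=|\chi''(t)\,v(Nt,Nx)+2N\chi'(t)\,(\partial_tv)(Nt,Nx)|\le CN^{(3-n)/2}.$$
So $\square\varphi_N$ is uniformly bounded. It tends to $0$ uniformly if $n\ge4$, and a.e.\ by Huygens' principle if $n=3$. If $E$ were locally integrable, we would get $1=\varphi_N(0)=\scal E{\square\varphi_N}\to0$.
\end{proof}

\subsection{The stochastic Poisson equation}

\begin{theo}
The equation $-\Delta u=\dot X$ on $\R^d$ has a random field solution if and only if $d\le3$, or $d\ge4$ and $(\mathrm N_{d/(d-2)})$ holds.
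\end{theo}

\begin{proof}
The operator is hypoelliptic. Its fundamental solutions lie in $L^2_\loc$ if $d\le3$. If $d\ge4$, then \eqref{Np} applies to $\rho=c|x|^{2-d}$ with $p=d/(d-2)$. Apply Theorem \ref{main3}(c).
\end{proof}

For symmetric $\alpha$-stable noise on $\R^d$, the standard kernel never gives a mild solution, and it gives a generalized solution only if $d>4$ and $\alpha>d/(d-2)$ \cite[Theorem 6.12]{DH}. Random field solutions, on the other hand, exist exactly when $d\le4$ or $\alpha<d/(d-2)$. In this example, hypothesis (H1) for the standard kernel excludes every case in which a random field solution exists.

\end{document}
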